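# A short proof of the Oeljeklaus–Toma theorem on moduli of intermediate Kato surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oeljeklaus and Toma constructed versal families and moduli spaces for intermediate surfaces of class VII. We derive their result from Horner's rule, one conjugacy computation and Riemann–Roch. Neither Favre's classification of germs nor Nakamura's vanishing theorem is assumed. The proof works over non-reduced bases and corrects the original statement at two points.

## 1. The theorem

An *intermediate surface* is a minimal compact complex surface $S$ with a global spherical shell whose rational curves form a cycle with at least one tree attached. Let $D$ be the union of these curves. The *directed graph* of $S$ is the dual graph of $D$, weighted by self-intersections, with the cycle oriented by the order of creation of the curves (§2).

All families are *logarithmic*: they are proper smooth families of pairs $(S,D)$ over a complex space that are products locally on the total space. *Versal* means semi-universal.

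Fix integers $k\ge2$ and $0<m_1<\dots<m_t\le s$, with $j:=m_1<k$, such that
$$k>\gcd(k,m_1)>\dots>\gcd(k,m_1,\dots,m_t)=1 .$$
Call an integer $n\in[1,s]$ *admissible* if it is divisible by $\gcd(k,\ m_\alpha : m_\alpha\le n)$. Let $j=n_1<\dots<n_l=s$ be the admissible integers, and put $r=s/(k-1)$. Let $U$ be the space of coefficients $u=(\lambda,h)$ of the germs
$$f_u(x,y)=\bigl(\lambda y^sx+h(y),\,y^k\bigr),\qquad h(y)=\sum_{i=1}^l a_iy^{n_i}+c\,y^{s+r}.$$
Here $\lambda\ne0$, $a_1=1$, the coefficient of each $y^{m_\alpha}$ is nonzero, and the last term is present only if $r\in\mathbb Z$. These are the germs of type $(m_1,\dots,m_t)$ in [OT].

If $r\notin\mathbb Z$, put $U_0=U$ and $U_1=\emptyset$. If $r\in\mathbb Z$, put
$$U_0=\{\lambda\ne1,\ c=0\},\qquad U_1=\{\lambda=1\}.$$
Thus $\dim U_0=l$, and $\dim U=l+1$ when $r\in\mathbb Z$. The group $G=\mu_{k-1}$ of roots of unity acts on these spaces by
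$$\epsilon\cdot(\lambda,h)=\bigl(\epsilon^s\lambda,\ \epsilon^{-j}h(\epsilon y)\bigr).$$

We use three conventions.

- A *marking* identifies the directed graph with a fixed graph $\Gamma$. Markings are locally constant in families.
- A family is *with vector fields* if, locally on the base, it has a vertical logarithmic vector field that vanishes identically on no fibre. Over a reduced base this will just mean that every fibre has a nonzero vector field.
- A moduli space is *fine* if it carries a family from which every family is induced, locally on its base, by its classifying map. This is the sense needed in [OT], where fine moduli spaces may parametrize surfaces with automorphisms.

**Theorem.** *Let $W$ be $U_0$ or, when $r\in\mathbb Z$, $U_1$. Put $d=\gcd(k-1,s,m_2-j,\dots,m_t-j)$.*

**(a)** *The germs $f_u$ define a family $\mathcal S\to U$ of intermediate surfaces with constant directed graph $\Gamma$. Its restriction to $U_0$ is versal at every point of $U_0$. The whole family is versal at every point of $U_1$.*

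**(b)** *The quotients $U_0/G$ and $U_1/G$ are coarse moduli spaces for $\Gamma$-marked intermediate surfaces without, respectively with, nonzero holomorphic vector fields.*

**(c)** *The action of $G$ on $W$, or on $U$, is free if and only if $d=1$. The action on $W$ is effective except when $W=U_0$, $l=t$ and $d>1$. In this exceptional case every stabilizer is $\mu_d$.*

**(d)** *The space $W/G$ is fine if and only if $G$ acts freely modulo the kernel of the action, that is, if and only if $d=1$ or the case is exceptional.*

### Previous work and what is new

The result is due to Oeljeklaus and Toma [OT, §7]. Theirs is the only proof I know, and later work such as [D2, D3] relies on it. It uses Favre's classification [F], normal forms for $\pi_1(S\setminus D)$, a decomposition theory involving three kinds of normal form, and Nakamura's vanishing theorem [N]. Versality then needs a finite-fibre argument, a limit argument excluding ramification, and twisted vector fields along $\lambda=1$.

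Two steps replace this machinery here.

1. Horner's rule factors $f_u$ into $l$ elementary maps whose parameters are the coefficients $a_i$ themselves. This gives the family, its graph and the number of moduli.
2. The conjugacy equation is solved once, over an arbitrary base. Over a point this classifies the surfaces. Over the double point it finds the vector fields and shows that the Kodaira–Spencer map is injective, also at $\lambda=1$.

Several ingredients are known and are reproved below. Lemma 1 is a form of the Newton–Puiseux algorithm and refines the decomposition in [OT, §5]. Lemma 2 is an argument of Dloussky [D1] with parameters. Lemma 3 over a point is due to Favre, and Lemma 4 follows his three coordinate changes [F]. The value of $h^1$ in §5 appears in [FP, P].

### Two corrections

These refer to the arXiv version of [OT].

First, [OT] states that the action is effective whenever $j<\max(s,k-1)$, and that the quotient is fine exactly when the action is trivial or free. Both statements fail in the exceptional case with $d<k-1$. For example, if $k=5$ and $j=s=2$, then $\mu_4$ acts on $U=\mathbb C^*$ by $\lambda\mapsto\epsilon^2\lambda$. In all other cases both statements follow from (c) and (d). The case $j=s=k-1$ singled out in [OT] is the case $l=t$, $d=k-1$.

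Second, markings are not mentioned in [OT]. They can be dropped when $\Gamma$ has no symmetry, but not in general. The unmarked moduli space is given at the end of §6.

## 2. Background

A *Kato germ* is a contracting germ $f=\pi\circ\sigma$ of $(\mathbb C^2,0)$. Here $\pi:\hat B\to B$ is a sequence of $b\geq 1$ point blow-ups, the first at $0$ and each later one on the newest exceptional curve. The map $\sigma$ is a local biholomorphism sending $0$ to a point of the last curve.

Take for $B$ a small ball of a Hermitian norm contracted by $f$. In $\hat B$, replace $\sigma(B)$ by a copy of $\hat B$, do the same inside that copy, and so on. Omitting the limit point gives a manifold $B_\infty$. The projection $\Pi:B_\infty\to B$ contracts curves $C_1,C_2,\dots$ to $0$ and is an isomorphism elsewhere. The germ $f$ lifts to an open embedding $F:B_\infty\to B_\infty$. Put $S_f=B_\infty/F$. Shrinking $B$ does not change this quotient.

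Apart from textbook facts we use only the following two results, both also used in [OT]. Write $\Theta=T_S(-\log D)$.

**(K)** [Ka, D1] The surface $S_f$ is compact and minimal, with $c_2=-c_1^2=b$. Its rational curves are the $b$ images of the $C_i$. The manifold $B_\infty$ is a neighbourhood of one end of the universal cover. The deck group is generated by $F$, and the curves lift to $C_i$, $i\in\mathbb Z$, with $F(C_i)=C_{i+b}$. The surfaces $S_f$ are exactly the minimal surfaces with a global spherical shell and $b_2>0$. The periodic sequence of blow-ups may be started at any $C_i$.

**(V)** [Kw] The pair $(S,D)$ has a versal logarithmic deformation. The Kodaira–Spencer map identifies the Zariski tangent space of its base with $H^1(S,\Theta)$. (If the cycle is a single nodal curve, one applies [Kw] after blowing up the node. This changes neither the deformations nor the cohomology of $\Theta$.)

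Each $C_i$ is created by blowing up a *centre* on $C_{i-1}$. The centre is a *node* if it lies on a second earlier curve, and is *free* otherwise. If all centres are nodes, each $C_i$ meets exactly two other curves, so $D$ has no tree.

For an intermediate surface we may therefore start at a free centre. The earlier curves then appear in $B$ as one smooth curve $L$, and $f^{-1}(L)=L$. We always use coordinates with $L=\{y=0\}$, and call a Kato germ *adapted* if $f^{-1}(L)=L$. For such a germ, the preimage of $D$ in $B_\infty$ is $\Pi^{-1}(L)$.

## 3. Horner's rule and the family

A *letter* is a reduced fraction $p/q\in(0,1]$. A *word* is a nonempty finite sequence of letters.

**Lemma 1.** *The adapted germs are exactly the contracting germs*
$$f=\psi_1\circ\dots\circ\psi_l\circ\theta,\qquad \psi_i(x,y)=\bigl(y^{p_i}(x+a_i),\,y^{q_i}\bigr),\tag{1}$$
*where $(p_i/q_i)_{i=1}^l$ is a word, $a_i\ne0$ whenever $q_i>1$, and $\theta$ is an automorphism of $(\mathbb C^2,0)$ preserving $L$.*

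*There are $l$ free centres per period. The word is independent of coordinates and determines the directed graph. The surface is intermediate exactly when some $q_i>1$. In that case the directed graph determines the cyclic word and the curves belonging to each letter.*

*Proof.* Cut the sequence of centres into *blocks*, each consisting of a free centre and the nodes that follow it.

Consider a block starting at $0$. Its blow-ups are toric. Label curves by $(\operatorname{ord}x,\operatorname{ord}y)$, so that $L$ has label $(0,1)$ and the first exceptional curve has label $(1,1)$. Blowing up a node inserts the sum of the two adjacent labels. By Euclid's algorithm, blocks correspond bijectively to letters $p/q$, where $(p,q)$ labels the last curve $E$. This label depends only on the pattern of blow-ups.

Let $(p',q')$ be the neighbour of $(p,q)$ on the side of $(1,0)$, so that $p'q-pq'=1$. In the corresponding toric chart, $E=\{\eta=0\}$ and the blow-down is $(\xi,\eta)\mapsto(\xi^{p'}\eta^p,\xi^{q'}\eta^q)$. Precomposing it with the local biholomorphism
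$$\sigma_a(x,y)=\bigl((x+a)^q,\ y(x+a)^{-q'}\bigr)$$
gives $(y^p(x+a),y^q)$. Here $a\neq0$ if $q>1$. If $q=1$, then $q'=0$ and $a$ is arbitrary.

The point $\sigma_a(0)=(a^q,0)$ runs through exactly the points of $E$ that are smooth on the total transform of $L$, and $\sigma_a^{-1}(E)=L$. So some $\sigma_a$ is a chart at the next free centre, and we repeat the argument in that chart. After the last block, $\sigma$ itself is $\sigma_{a_l}\circ\theta$. This gives (1). Conversely, performing the blocks successively in these charts exhibits (1) as an adapted germ.

The curves of a block form a chain attached to $L$, which is the last curve of the preceding block. The part from $L$ (excluded) to $E$ (included) is an arc of the cycle. The remaining curves form a branch attached to $E$, which is nonempty exactly when $q>1$. So the word determines the directed graph.

Later blocks do not touch this branch. Let $-\nu_1,\dots,-\nu_N$ be its self-intersections, read from the tip. The toric relations
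$$w_0=(1,0),\qquad w_1=(1,1),\qquad w_{i+1}=\nu_iw_i-w_{i-1}$$
recover $(p,q)=w_{N+1}$.

Now read the cycle backwards, starting at a vertex carrying a branch. At the end of an arc, the letter is determined by the branch, and equals $1$ if there is none. The letter gives the length of the arc, and hence the end of the preceding arc. This recovers all the blocks. ∎

Return to the data of §1. Put $n_0=0$, $e_0=k$ and
$$e_i=\gcd(k,n_1,\dots,n_i),\qquad p_i=\frac{n_i-n_{i-1}}{e_i},\qquad q_i=\frac{e_{i-1}}{e_i}.$$
Then $p_i$ and $q_i$ are coprime. By admissibility, $e_i=\gcd(k,\ m_\alpha:m_\alpha\le n_i)$. Hence $q_i>1$ exactly when $n_i$ is one of the $m_\alpha$. Also $n_{i-1}+e_{i-1}$ is admissible or exceeds $s$, so $p_i\le q_i$.

We thus have a word, and Horner's rule reads
$$\begin{aligned}\psi_1\circ\dots\circ\psi_l&=\Bigl(y^{n_1}\bigl(a_1+y^{n_2-n_1}(a_2+\dots+y^{n_l-n_{l-1}}(a_l+x))\bigr),\ y^k\Bigr)\\&=\Bigl(y^sx+\sum a_iy^{n_i},\ y^k\Bigr).\end{aligned}\tag{2}$$
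Therefore $f_u$ has the form (1), with $\theta=(\lambda x+cy^r,y)$. It is contracting because $Df_u(0)$ is nilpotent.

The charts $\sigma_a$ depend holomorphically on $a$, and the pattern of centres is constant. So the construction of §2 gives logarithmic families locally over $U$. They glue because they do not depend on $B$. This is the family $\mathcal S\to U$, marked by the graph $\Gamma$ of our word. We write $S_u$ for its fibres.

Every word with $q_1>1$ arises in this way: take $e_i=q_{i+1}\cdots q_l$ and $n_i=p_1e_1+\dots+p_ie_i$. So the theorem covers the graphs of all intermediate surfaces.

## 4. Conjugacies

Let $T$ be a germ of a complex space, possibly non-reduced. Let $u=(\lambda,h)$ and $u'=(\lambda',h')$ be maps $T\to U$, and write $f=f_u$, $f'=f_{u'}$. A *conjugacy* is an automorphism $\chi$ of $(\mathbb C^2,0)\times T$ over $T$ that preserves $0\times T$ and $L\times T$ and satisfies $\chi f=f'\chi$.

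**Lemma 2.** *Conjugacies correspond bijectively to marked isomorphisms $u^*\mathcal S\to u'^*\mathcal S$, compatibly with composition and base change.*

*Proof.* Each centre is the image of $0$ under the lift of a high iterate of $f$ to the blow-up made so far. A conjugacy therefore lifts through all the blow-ups. The lift intertwines $F$ and $F'$, so it descends to the quotients.

Conversely, the dual graph of the $C_i$, $i\in\mathbb Z$, is the universal cover of $\Gamma$. So a marked isomorphism has a unique lift $\Phi$ to the universal covers with $\Phi(C_i)=C_i'$ for all $i$, and then $\Phi F=F'\Phi$.

The map $\Pi$ becomes proper when the omitted end is restored. The preimages of small balls thus form a neighbourhood basis of the union of this end and $C_1,C_2,\dots$. Hence $\Pi'\Phi\Pi^{-1}$ and its inverse are defined on punctured neighbourhoods of $0$. They extend by Hartogs' theorem, whose Cauchy integral proof allows parameters in $T$. The extension satisfies $\chi\Pi=\Pi'\Phi$, so it is a conjugacy. The two constructions are natural and inverse to each other. ∎

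We need one recurrence. For $g=\sum_{n\ge1}g_ny^n$, put
$$Ag=\lambda y^sg(y)-g(y^k),\qquad \tau(n)=(n+s)/k.$$
The coefficient of $y^{s+n}$ in $Ag$ is $\lambda g_n-g_{\tau(n)}$, where terms with non-integral index are zero. For $n\ne r$, the numbers $\tau^i(n)=r+(n-r)/k^i$ are distinct, differ from $r$, and lie in $(0,n+s]$. Hence the system
$$\lambda g_n-g_{\tau(n)}=z_n\qquad(n\ge1,\ n\ne r)\tag{3}$$
has the unique solution
$$g_n=\sum_{i\ge0}\lambda^{-i-1}z_{\tau^i(n)}\qquad(n\neq r).$$
The sum stops at the first non-integral index, so it has at most $n+s$ terms. Over $\mathbb C$, an exponential bound on $z_n$ therefore gives one on $g_n$.

**Lemma 3.** *The conjugacies are exactly the maps*
$$\chi(x,y)=\bigl(\epsilon^j(x+\beta y^r),\ \epsilon y\bigr),\qquad \epsilon\in G,\quad\beta\in\mathcal O_T,$$
*with $\beta=0$ if $r\notin\mathbb Z$, for which*
$$\lambda=\epsilon^s\lambda',\qquad h(y)=\epsilon^{-j}h'(\epsilon y)+(\lambda-1)\beta y^{s+r}.\tag{4}$$

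*Proof.* First observe that if $\phi(0,0)=0$ and $\phi\circ f=\kappa\phi$ with $\kappa\in\mathbb C^*$, then $\phi=0$. Indeed, $\phi=\kappa^{-N}\phi\circ f^N$ is divisible by $y^{k^{N-1}}$ for every $N\geq1$.

Write $\chi=(X,yw)$ with $w$ a unit. The second component of $\chi f=f'\chi$ says $w\circ f=w^k$. So $\epsilon=w(0,0)$ is a $(k-1)$-th root of unity in the local algebra $\mathcal O_T$, and hence lies in $G$. The observation applied to $\log(w/\epsilon)$ gives $w=\epsilon$.

The first component now says
$$X\circ f=\epsilon^s\lambda'y^sX+h'(\epsilon y).$$
Differentiating in $x$ gives $\lambda\,(X_x\circ f)=\epsilon^s\lambda'X_x$. Since $\alpha=X_x(0,0)$ is a unit, $\lambda=\epsilon^s\lambda'$. The observation applied to $X_x-\alpha$ gives $X=\alpha(x+g(y))$, and the equation becomes
$$\alpha\,(h-Ag)=h'(\epsilon y).$$

The order of $Ag$ is at least $\min(k,s+1)>j$, so $\alpha=\epsilon^j$. In degrees above $s$, other than $s+r$, we get (3) with all $z_n=0$. Thus $g=\beta y^r$, and $Ag=(\lambda-1)\beta y^{s+r}$ because $kr=s+r$. This is (4). The converse follows by substitution. ∎

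In particular, the maps $(\epsilon^jx,\epsilon y)$ lift the action of $G$ to $\mathcal S$.

Let $I=\operatorname{Spec}\mathbb C[\delta]/(\delta^2)$. Vertical logarithmic vector fields over $T$ are the automorphisms over $T\times I$ that reduce to the identity. By Lemmas 2 and 3, they correspond to
$$\beta y^r\partial_x,\qquad \beta\in\mathcal O_T,\quad(\lambda-1)\beta=0,\tag{5}$$
again with $\beta=0$ if $r\notin\mathbb Z$. Every vector field on $S_u$ is logarithmic, since its flow preserves the finitely many rational curves. So $h^0(T_{S_u})=h^0(\Theta)$ equals $0$ on $U_0$ and $1$ on $U_1$.

**Lemma 4.** *Every $\Gamma$-marked intermediate surface is isomorphic to some $S_u$ with $u\in U_0\cup U_1$.*

*Proof.* By Lemma 1 the marking matches the blocks of the surface with those of $\Gamma$. Start at the first block. This gives an adapted germ $f$ with our word, inducing the given marking. We change coordinates three times. The infinite products below converge because $f$ is contracting.

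By (1) and (2), $y\circ f=y^kw$ for a unit $w$. Rescale $y$ so that $w(0)=1$. Replacing $y$ by
$$y\prod_{i\ge0}(w\circ f^i)^{1/k^{i+1}}$$
gives $y\circ f=y^k$.

By (1) and (2), the Jacobian of $f$ is $y^{s+k-1}$ times a unit. So $\partial_x(x\circ f)=\lambda y^sv$ with $\lambda\ne0$ and $v(0)=1$. The new coordinate
$$X=\int_0^x\prod_{i\ge0}(v\circ f^i)\,dx$$
satisfies $\partial_x(X\circ f)=\lambda y^s\partial_xX$. Renaming it $x$, we have $f=(\lambda y^sx+h(y),y^k)$ with $h$ convergent.

Apply (1) in these coordinates. The second component of $\theta$ must be $\omega y$ with $\omega^k=1$. Hence (2) gives
$$h\equiv\sum a_i(\omega y)^{n_i}\pmod{y^{s+1}},$$
so up to degree $s$ the series $h$ has the required type.

Finally, replacing $x$ by $x+g(y)$ replaces $h$ by $h-Ag$. By (3), a convergent $g$ removes all terms of degree above $s$ except $y^{s+r}$. If $\lambda\ne1$, the choice of $g_r$ removes that term too. In degrees at most $s$, only exponents divisible by $k$ are affected. These are admissible and are not among the $m_\alpha$. Rescaling $x$ makes $a_1=1$. ∎

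## 5. Versality: proof of (a)

Let $S=S_u$. Put $Z=U_0$ if $u\in U_0$, and $Z=U$ if $u\in U_1$. In both cases $\dim Z=l+h^0(\Theta)$, by (5).

**The Kodaira–Spencer map $T_uZ\to H^1(S,\Theta)$ is injective.** A vector in its kernel is a map $I\to Z$ inducing a trivial family. Apply (4) to this map and the constant map. Every coordinate other than $c$ is then constant. The coordinate $c$ is absent or zero on $U_0$. If $u\in U_1$, it is constant because $\lambda=1$ in (4). So the vector is zero.

**We have $H^2(S,\Theta)=0$.** The dual space is $H^0(S,\Omega^1(\log D)\otimes K_S)$. By Hartogs' theorem, an element of it gives a section $\omega$ of $\Omega^1(\log L)\otimes K$ on $B$ with $f^*\omega=\omega$. Pull-back by $f$ preserves $\Omega^1(\log L)$, and $y$ divides $f^*(dx\wedge dy)$. So if $y^N$ divides $\omega$, then $y^{kN+1}$ does too. Hence $\omega=0$.

**We have $\chi(\Theta)=-l$.** Riemann–Roch gives $\chi(T_S)=(7c_1^2-5c_2)/6=-2b$. The quotient $T_S/\Theta$ is the direct sum of the direct images of the normal bundles $N_{C_i}$, $1\le i\le b$. The number $-\chi(N_{C_i})=-C_i^2-1$ counts the centres lying on $C_i$. Each period has $l$ free centres, each on one curve, and $b-l$ nodes, each on two. Therefore
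$$\chi(\Theta)=-2b+l+2(b-l)=-l.$$

It follows that $h^1(\Theta)=l+h^0(\Theta)=\dim Z$, so the Kodaira–Spencer map is bijective. Embed the versal base $V$ of (V) in its Zariski tangent space. The composite $(Z,u)\to V\hookrightarrow H^1(S,\Theta)$ has invertible differential, so it is a local isomorphism. Hence $V$ is smooth and $(Z,u)\cong V$. ∎

## 6. Moduli: proofs of (b), (c) and (d)

**(b)** By Lemma 4 and (a), a marked family without vector fields is locally induced by a map to $U_0$. A marked family with vector fields is locally induced by a map to $U$. Its vector field has the form (5) with $\beta$ a unit, so $\lambda=1$ and the map factors through $U_1$. Over a reduced base, it suffices here that $\lambda=1$ pointwise.

For two maps to $W$, the last term of (4) vanishes: on $U_1$ because $\lambda=1$, and on $U_0$ because neither germ has a $c$-term. So the local maps to $W$ are unique up to $G$. They glue to a classifying map to $W/G$, compatible with base change. By Lemmas 2–4, isomorphism classes correspond bijectively to points of $W/G$.

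Finally, take any natural assignment of maps to a complex space $M$. Applied to $\mathcal S|_W$, it gives a $G$-invariant map $W\to M$, which factors uniquely through $W/G$. This factorization works for every family, since every family is locally induced from $W$. ∎

**(c)** An element $\epsilon$ multiplies $\lambda$, $a_i$ and $c$ by $\epsilon^s$, $\epsilon^{n_i-j}$ and $\epsilon^{s+r-j}$ respectively. Since $\lambda$ and the coefficients of the $y^{m_\alpha}$ never vanish, every stabilizer lies in $\mu_d$. It equals $\mu_d$ when all other coefficients vanish. This proves the freeness criterion. It also settles the case $W=U_0$, $l=t$, where there are no other coefficients.

In the remaining cases, suppose that $\epsilon$ acts trivially on $W$. Since $n_l=s$, we get $\epsilon^{n_i}=1$ for all $i$.

- If $l>t$, some letter equals $1$. For that letter $n_i-n_{i-1}=e_i$ divides $k$. So $\epsilon^k=1$, and $\epsilon=1$.
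- If $l=t$ and $W=U_1$, then $p_i<q_i$ for all $i$, so $s=\sum p_ie_i\le\sum(e_{i-1}-e_i)=k-1$. Thus $r=1$, and the action on $c$ gives $\epsilon=1$. ∎

**(d)** Let $G_0$ be the kernel of the action and $\rho:W\to W/G$ the quotient map.

Suppose that $W/G$ is fine, and let $u\in W$. The universal family is locally induced from $W$, which gives a holomorphic section $\eta$ of $\rho$ near $\rho(u)$. The map $\eta\rho$ sends each point near $u$ into its own orbit. By the identity theorem it coincides near $u$ with one element of $G$, so $\rho$ is injective near $u$. The stabilizer of $u$ therefore acts trivially near $u$, and hence on the connected manifold $W$. Thus $G/G_0$ acts freely.

Conversely, suppose that $G/G_0$ acts freely. If $G_0$ is trivial, the family $(\mathcal S|_W)/G$ is universal.

Otherwise the case is exceptional. Then $W$ is an invariant open subset of the torus $\mathbb T=(\mathbb C^*)^t$, on which $G$ acts by translations. The fundamental group of the torus $\mathbb T/G$ is free abelian, so the monodromy $\pi_1(\mathbb T/G)\to G/G_0$ lifts to $G$. Restricting to $W/G$ gives a principal $G$-bundle $\widetilde W\to W/G$ with $\widetilde W/G_0=W$. Pull $\mathcal S$ back to $\widetilde W$ and divide by the free diagonal action of $G$. The resulting family on $W/G$ is locally isomorphic to $\mathcal S|_W$, so it is universal. ∎

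**Forgetting the marking.** By Lemma 1, $\operatorname{Aut}\Gamma$ is the group of rotations preserving the cyclic word. It acts on marked families by changing the marking, and hence on $W/G$ by (b). Markings exist locally by (a) and Lemma 4, and any two differ by an element of $\operatorname{Aut}\Gamma$. The proof of (b) therefore shows that $(W/G)/\operatorname{Aut}\Gamma$ is the coarse moduli space of unmarked surfaces.

This last quotient can matter. Put $\varphi_\alpha=(y(1+\alpha x),y^2)$. Then
$$\varphi_1\varphi_2=(2y^3x+y^2+y^3,\ y^4),\qquad \varphi_2\varphi_1=(2y^3x+y^2+2y^3,\ y^4).$$
These germs lie in different $\mu_3$-orbits of the same $U_0$. They define the same unmarked surface, because they describe one sequence of blow-ups started at two different blocks.
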